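# The fine-grained complexity of conservative general-valued CSPs

Claude

*Autonomous unpublished manuscript*

**Abstract**

A valued constraint language is *conservative* if it contains all finite-valued unary cost functions. Kolmogorov and Živný proved that every such language is either tractable or NP-hard, first for finite costs (2010) and then for arbitrary costs (JACM'13). For finite costs, Greilhuber *et al.* (2026) recently determined the optimal running time on instances of bounded treewidth.

We determine the optimal running time for *all* conservative languages, with infinite costs allowed. To each such language $\Gamma$ we assign an integer $c$, and we show that $\mathsf{VCSP}(\Gamma)$ is equivalent to the unrestricted problem on $c$ labels, under reductions that preserve treewidth up to an additive constant. Thus instances of treewidth $w$ can be solved in time $c^w$ times a polynomial, and for $c\ge2$ the base cannot be lowered unless the Primal Treewidth SETH fails. The proof is elementary. Its case $c=1$ gives a short new proof of the general-valued conservative dichotomy.

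# 1 Introduction

In the *valued constraint satisfaction problem* (VCSP) one minimises a sum of cost functions over a finite set of labels. Finite costs express preferences and infinite costs express hard constraints. Restricting the cost functions to a fixed *language* $\Gamma$ gives the problem $\mathsf{VCSP}(\Gamma)$. Colouring, cut and minimum-cost homomorphism problems all arise in this way.

The boundary between tractable and NP-hard languages is now known. It does not distinguish one NP-hard language from another, but treewidth does. Dynamic programming solves an instance with label set $D$ and treewidth $w$ in time $|D|^w$ times a polynomial, and one can ask for the smallest base that may replace $|D|$. We answer this question for conservative languages.

**Related work** Kolmogorov and Živný [12] showed that a conservative finite-valued language is tractable if it admits a symmetric tournament pair multimorphism, and NP-hard otherwise. They extended the dichotomy to general-valued conservative languages in [13], building on Takhanov's classification of minimum-cost homomorphism problems [18]. Conservativity was later removed altogether, by Thapper and Živný for finite costs [19], and by Kolmogorov, Krokhin and Rolínek [11], together with Bulatov [3] and Zhuk [20], for arbitrary costs.

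Optimal bases are known for list homomorphisms of graphs [16] and for their deletion [6] and counting [7] versions. The closest result to ours is due to Greilhuber, Marx, Osipov, Piecyk, Rzążewski and Živný [9]. They found the optimal base for languages consisting of finite-valued functions and all $\{0,\infty\}$-valued unary functions, and so also for conservative finite-valued languages. In the latter case it suffices to merge labels that differ only by unary costs and then run the usual dynamic program. Their results do not allow hard constraints of arity two or more.

**Contributions** We allow arbitrary hard constraints, mixed freely with finite costs. Call a set of labels *universal* if $\Gamma$ can define every relation on it, and let $c(\Gamma)$ be the size of a largest universal set. We prove that every instance splits, in polynomial time, into pieces of three kinds: pieces whose variables are tied together by bijections, submodular pieces, and pieces in which every variable ranges over a universal set. Only the third kind is hard, and it has at most $c(\Gamma)$ labels per variable. Conversely, $\Gamma$ simulates every finite language on $c(\Gamma)$ labels.

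This strengthens the dichotomies of [12, 13], and it extends the conservative case of [9] from finite-valued to general-valued languages. It does not subsume the main theorem of [9], which assumes fewer unary functions (see Section 5.2). Both of our reductions are unconditional, and a single algorithm serves all languages and domains.

Our graph of label pairs and Lemma 11 are adapted from [12]. Solving a sub-instance in order to discard labels is a familiar step in algorithms for conservative CSPs [1, 2], and submodular pieces also appear in [4, 9, 13]. Measuring the base by a largest definable set follows [9]. The use of maps with a smallest image in Section 4.4 is reminiscent of tame congruence theory. The new ingredient is the analysis, in the presence of infinite costs, of instances that cannot be split.

**Organisation of the paper** Section 2 contains the definitions and the results that we quote. The main theorem is stated in Section 3 and proved in Section 4. Section 5 computes the base for minimum-cost graph homomorphisms and describes what remains open.

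# 2 Background and notation

Let $D$ be a finite set of *labels*. A *cost function* is a map $f:D^m\to\mathbb Q\cup\{\infty\}$, and $\operatorname{dom}f$ is the set of tuples of finite cost. We identify a relation with the function that is $0$ on it and $\infty$ elsewhere. A *language* is a set of cost functions over $D$.

**Definition 1.** *An instance $\mathcal I$ of $\mathsf{VCSP}(\Gamma)$ consists of a finite set $V$ of variables and a function*
$$Cost_{\mathcal I}(\boldsymbol x)=\sum_{t\in T}w_t\,f_t(\boldsymbol x_{S_t}),\qquad \boldsymbol x\in D^V,$$
*where $f_t\in\Gamma$, the weights $w_t$ are positive rationals, and the scopes $S_t$ are tuples of variables. The task is to find an assignment of minimum finite cost, or to report that none exists.*

Each $f_t$ is given by listing its values on $\operatorname{dom}f_t$, and the size $|\mathcal I|$ includes $|D|$. Assignments of finite cost are *feasible*. The *primal graph* joins two variables if they share a scope. A tree or path decomposition of $\mathcal I$ means one of its primal graph.

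We also consider instances in which each variable $i$ has a *list* $L_i\subseteq D$ of allowed labels.

**Definition 2.** *A language is* conservative *if it contains every function $u:D\to\mathbb Q$.*

For the rest of the paper $\Gamma$ is conservative. A function is *expressible* over a language if it is obtained from the cost of an instance by minimising over some of the variables. We use the following standard enlargement of expressibility (compare [8]).

**Definition 3.** *Let $\langle\Gamma\rangle$ be the smallest language that contains $\Gamma$, the equality relation and all unary functions $D\to\mathbb Q\cup\{\infty\}$, and is closed under expressibility and under passing from a function $f$ with $\operatorname{dom}f\neq\varnothing$ to the relation $\operatorname{Opt}f$ of its minimisers.*

In particular, the relations in $\langle\Gamma\rangle$ are closed under conjunction and projection.

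**Lemma 4.** *For every $f\in\langle\Gamma\rangle$ and every $N$ there is a function $g$, expressible over $\Gamma\cup\{=\}$, that equals $f$ on $\operatorname{dom}f$ and is at least $N$ elsewhere.*

*Proof.* We use induction on the construction of $f$. In a unary function, replace $\infty$ by $N$. For weighted sums and minimisation, apply the induction hypothesis to the constituents with a sufficiently large bound. For $\operatorname{Opt}f$, take $g$ for $f$ with a bound exceeding $\min f$, and multiply $g-\min f$ by a large constant. □

**Theorem 5** ([5, 17])**.** *Suppose that every list is totally ordered and that every term satisfies*
$$f(\boldsymbol s\wedge\boldsymbol t)+f(\boldsymbol s\vee\boldsymbol t)\le f(\boldsymbol s)+f(\boldsymbol t)\qquad\forall\boldsymbol s,\boldsymbol t\in\operatorname{dom}f,$$
*where $\wedge,\vee$ are the componentwise minimum and maximum. Then the instance can be solved in time polynomial in its size.*

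This is submodular minimisation over a ring family. Arc consistency finds the least feasible assignment above any given bounds, which is the description of the family needed in [17].

The *Primal Treewidth SETH* (tw-SETH) asserts that there is no $\varepsilon>0$ for which satisfiability of a CNF formula $\phi$, given with a tree decomposition of its primal graph of width $w$, can be decided in time $(2-\varepsilon)^w|\phi|^{O(1)}$. The pw-SETH is the same assertion for path decompositions. We use these hypotheses, as [9] does, because refutations of the bounded-clause-width SETH have been announced (see [9, Section 1]).

**Theorem 6** ([14, 15]; see also [9, Section 1])**.** *Assume the tw-SETH, and let $\varepsilon>0$ and $q\ge3$. On $n$-vertex graphs given with a tree decomposition of width $w$, $q$-Colouring cannot be solved in time $(q-\varepsilon)^wn^{O(1)}$, and Max Cut cannot be solved in time $(2-\varepsilon)^wn^{O(1)}$. The same holds for path decompositions under the pw-SETH.*

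# 3 Our results

**Definition 7.** *A nonempty set $S\subseteq D$ is* universal *if every relation on $S$ belongs to $\langle\Gamma\rangle$. We write $c(\Gamma)$ for the largest size of a universal set.*

Singletons are universal, so $1\le c(\Gamma)\le|D|$. The main theorem is as follows.

**Theorem 8.** *Let $\Gamma$ be a conservative language and let $c=c(\Gamma)$.*

*(a) Suppose that $c\ge2$, and let $\Delta$ be any finite language on $c$ labels. Then $\mathsf{VCSP}(\Delta)$ reduces to $\mathsf{VCSP}(\Gamma)$ in polynomial time. The reduction turns a tree or path decomposition of width $w$ into one of width $w+O(1)$.*

*(b) Every instance $\mathcal I$ of $\mathsf{VCSP}(\Gamma)$ can be solved in polynomial time with $O(|V||D|)$ calls to an oracle. Each call asks to solve an instance of size $|\mathcal I|^{O(1)}$ whose primal graph is a subgraph of that of $\mathcal I$ and whose lists are universal, hence of size at most $c$. Neither the algorithm nor its polynomial depends on $\Gamma$ or $D$.*

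**Corollary 9.** *An instance $\mathcal I$ of $\mathsf{VCSP}(\Gamma)$ with a tree decomposition $\mathcal T$ of width $w$ can be solved in time*
$$c(\Gamma)^w\cdot(|\mathcal I|+|\mathcal T|)^{O(1)}.$$
*If $c(\Gamma)\ge2$, then for no $\varepsilon>0$ can the base be replaced by $c(\Gamma)-\varepsilon$, unless the tw-SETH fails. The lower bound also holds for path decompositions, under the pw-SETH.*

*Proof.* Answer the oracle calls of Theorem 8(b) by dynamic programming over $\mathcal T$, with at most $c^{w+1}$ states per bag. For the lower bound, combine Theorems 6 and 8(a). If $c\ge3$, let $\Delta$ consist of the disequality relation. If $c=2$, let it consist of the function that is $1$ on equal labels and $0$ on distinct ones. □

The dichotomy is recovered with the criterion conjectured in [12, Section 5]. In the terminology of that paper, $\Gamma$ has a *soft self-loop* if there are labels $a\neq b$ and an expressible binary function $f$ with $(a,a),(a,b),(b,a)\in\operatorname{dom}f$ and $f(a,a)+f(b,b)>f(a,b)+f(b,a)$.

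**Corollary 10.** *If $\Gamma$ has no soft self-loop, then $c(\Gamma)=1$ and $\mathsf{VCSP}(\Gamma)$ is solvable in polynomial time. Otherwise $c(\Gamma)\ge2$ and $\mathsf{VCSP}(\Gamma)$ is NP-hard.*

*Proof.* If $c=1$, the oracle calls are trivial. If $c\ge2$, Max Cut reduces to $\mathsf{VCSP}(\Gamma)$. It remains to compare the two criteria. Let $R=\{(a,a),(a,b),(b,a)\}$.

If $\{a,b\}$ is universal, apply Lemma 4 to $R$ with $N=1$ and remove the equality terms by identifying variables. The resulting function is a soft self-loop.

Conversely, given a soft self-loop $f$, restrict it to $\{a,b\}$ and add unary functions so that it vanishes on $R$. Then $\operatorname{Opt}f=R$. Rewarding the label $b$ in both arguments of $R$ and applying $\operatorname{Opt}$ gives disequality on $\{a,b\}$. By Lemma 17 below, $\{a,b\}$ is universal. □

**Remark 1** With hard constraints, merging labels is not enough. Let $D=\{1,\dots,q\}\times\{0,1\}$, and call the first coordinate the level. Let $f$ cost $\infty$ on labels of different levels, $1$ on equal labels, and $0$ otherwise. Let $g$ be the distance between the levels. No two labels differ only by unary costs, yet base $2$ suffices. For each connected component of the $f$-terms and each level one solves a Boolean problem, and then one minimises a submodular function of the levels. Our algorithm finds such splittings recursively.

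**Remark 2** Theorem 8(b) is not tied to treewidth. Any algorithm for instances with $c$ labels per variable, on a class of graphs closed under subgraphs, yields one for $\mathsf{VCSP}(\Gamma)$ on that class with polynomial overhead.

# 4 Proof of Theorem 8

Part (a) is proved in Section 4.1. For part (b), Section 4.2 attaches a graph to an instance, and Section 4.3 uses this graph to split the instance. Section 4.4 describes the instances that cannot be split, and Section 4.5 assembles the algorithm.

## 4.1 Hard case

Identify the labels of $\Delta$ with a universal set $S$, and name two of them $0$ and $1$. For $f\in\Delta$, let $R_f$ be the relation on $S$ consisting of the tuples $(\boldsymbol x,(z_{\boldsymbol s})_{\boldsymbol s\in\operatorname{dom}f})$ in which $\boldsymbol x\in\operatorname{dom}f$, $z_{\boldsymbol x}=1$, and all other $z_{\boldsymbol s}$ are $0$. By Lemma 4 there is an expressible function $g_f$ that is $0$ on $R_f$ and at least $1$ elsewhere.

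Replace each term $w_tf(\boldsymbol x)$ by $K\,g_f(\boldsymbol x,\boldsymbol z)$, with fresh variables $\boldsymbol z$, together with unary terms charging $w_tf(\boldsymbol s)$ when $z_{\boldsymbol s}=1$. Choose $K$ larger than twice the sum of the absolute values of all these charges. If the original instance is feasible, an optimal assignment of the new one satisfies every $R_f$ and restricts to an optimal assignment of the original. If it is infeasible, no assignment satisfies every $R_f$.

Now replace each $g_f$ by the instance expressing it. Each original term receives a bounded number of new variables, and its scope lies in some bag. Insert next to that bag a copy containing the new variables. Finally, remove equality terms by identifying variables. This contracts edges of the primal graph and does not increase the width. □

## 4.2 Properties of graph $G_{\mathcal I}$

From now on instances have lists, and their terms belong to $\langle\Gamma\rangle$. We absorb weights into the terms, restrict each term to the lists, and rewrite it so that its scope has no repeated variable.

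An instance is *reduced* if its lists are nonempty and, for every term $f$ and every variable $i$ in its scope, the projection of $\operatorname{dom}f$ to $i$ is $L_i$. Repeatedly deleting unsupported labels either produces a reduced instance or proves infeasibility. Let $\mathcal I$ be reduced.

For distinct variables $i,j$ in the scope of a term $f$, a *minor* of $f$ on $(i,j)$ is a function
$$g(a,a')=\min\Big\{f(\boldsymbol x)+\sum_k u_k(x_k)\ :\ x_i=a,\ x_j=a'\Big\},$$
where the unary functions $u_k$ are finite-valued. Every minor lies in $\langle\Gamma\rangle$, and its domain is the projection of $\operatorname{dom}f$ to $(i,j)$. Labels $a,a'$ with $(a,a')\in\operatorname{dom}g$ are called *neighbours*.

The nodes of the undirected graph $G_{\mathcal I}$ are the triples $(i,a,b)$ with $a,b\in L_i$ distinct. Nodes $(i,a,b)$ and $(j,a',b')$ are adjacent if some minor $g$ on $(i,j)$ satisfies
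$$g(a,a')+g(b,b')<g(a,b')+g(b,a').\tag{1}$$
The left side of (1) is necessarily finite. The *reversal* $(i,a,b)\mapsto(i,b,a)$ is an automorphism of $G_{\mathcal I}$. Allowing infinite values in the $u_k$ would create no further edges, since (1) survives when they are replaced by large finite values.

The graph can be built in polynomial time. For each choice of tuples in $\operatorname{dom}f$ extending $(a,a')$ and $(b,b')$, we ask whether some $u_k$ make their total cost smaller than that of every pair of tuples extending $(a,b')$ and $(b,a')$. This is a system of strict linear inequalities of polynomial size.

The next lemma and its proof are a variant of [12, Lemma 15].

**Lemma 11.** *Let $f$ be a term and let $\boldsymbol s,\boldsymbol t\in\operatorname{dom}f$. Partition the variables on which they differ into sets $A$ and $B$. Suppose that $(i,s_i,t_i)$ and $(j,s_j,t_j)$ are non-adjacent for all $i\in A$, $j\in B$. If $\boldsymbol s',\boldsymbol t'$ are obtained from $\boldsymbol s,\boldsymbol t$ by exchanging their entries in $A$, then*
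$$f(\boldsymbol s')+f(\boldsymbol t')\le f(\boldsymbol s)+f(\boldsymbol t).$$

*Proof.* Restrict each variable $i$ to $\{s_i,t_i\}$, writing $0$ for $s_i$ and $1$ for $t_i$ on $A\cup B$. Consider all functions $h$ obtained from this restriction by adding finite unary functions, fixing variables and minimising over variables. If $h$ has variables $A'\subseteq A$ and $B'\subseteq B$, we claim that
$$h(\mathbf1_{A'},\mathbf0_{B'})+h(\mathbf0_{A'},\mathbf1_{B'})\le h(\mathbf0,\mathbf0)+h(\mathbf1,\mathbf1).$$

We use induction on $|A'|+|B'|$ and may assume that the right side is finite. The claim is trivial if $A'$ or $B'$ is empty, and it is the hypothesis if both are singletons. By symmetry, let $|A'|\ge2$. Choose $k\in A'$ and group the arguments as $(k,\ A'-\{k\},\ B')$. Fixing the first group to $0$, or the second to $1$, gives
$$h(0,1,0)+h(0,0,1)\le h(0,0,0)+h(0,1,1),\tag{2}$$
$$h(1,1,0)+h(0,1,1)\le h(0,1,0)+h(1,1,1).\tag{3}$$
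If $h(0,1,1)$ is finite, then so is $h(0,1,0)$ by (2), and adding (2) and (3) proves the claim.

Otherwise $h(0,1,0)=\infty$ by (3). Put $h'(\boldsymbol y)=\min\{h(0,\boldsymbol y),\,h(1,\boldsymbol y)+C\}$. Then
$$h'(1,0)=h(1,1,0)+C,\qquad h'(1,1)=h(1,1,1)+C,\qquad h'(0,0)\le h(0,0,0).$$
The induction hypothesis for $h'$ yields
$$h(1,1,0)+h'(0,1)\le h(0,0,0)+h(1,1,1).$$
As $C\to\infty$, the value $h'(0,1)$ tends to $h(0,0,1)$, and the claim follows. □

Let $S\subseteq L_i$. A map $\varphi:S\to L_j$ is *admissible* if its graph belongs to $\langle\Gamma\rangle$ and, whenever $\varphi(a)\ne\varphi(b)$, the nodes $(i,a,b)$ and $(j,\varphi(a),\varphi(b))$ lie in the same component of $G_{\mathcal I}$. It is *total* if $S=L_i$. Identity maps are admissible. So are compositions and restrictions of admissible maps, and inverses of injective ones.

**Lemma 12.** *Let $g$ be a minor on $(i,j)$.*

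*(a) Let $u:L_j\to\mathbb Q$, and suppose that $g(p,\cdot)+u(\cdot)$ has a unique minimiser $\varphi(p)$ for every $p\in L_i$. Then $\varphi$ is a total admissible map.*

*(b) If $g$ satisfies (1), then $u$ can be chosen so that $\varphi(a)=a'$, $\varphi(b)=b'$, and $\varphi(p)\in\{a',b'\}$ for every neighbour $p$ of $a'$ or $b'$.*

*Proof.* **(a)** The minimum value $h(p)$ is finite because $\mathcal I$ is reduced. The graph of $\varphi$ is $\operatorname{Opt}$ of the function $g(p,q)+u(q)-h(p)$. If $\varphi(p)\neq\varphi(p')$, adding the strict inequalities that express the two optimal choices gives (1) for $(i,p,p')$ and $(j,\varphi(p),\varphi(p'))$.

**(b)** By (1) we can choose $u(a')$ and $u(b')$ so that
$$g(a,a')-g(a,b')<u(b')-u(a')<g(b,a')-g(b,b'),$$
where the outer terms may be infinite. Make $u$ very large on the other labels, and perturb it slightly to remove ties. □

## 4.3 Splitting an instance

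A *closed partition* of $\mathcal I$ is a family of equivalence relations $\sim_i$ on the lists with the following property: if $a\sim_i b$ and $(i,a,b)$ is adjacent to $(j,a',b')$, then $a'\sim_jb'$. The two *trivial* closed partitions are the one in which all classes are singletons and the one in which every list is a single class. We call $\mathcal I$ *simple* if it has no others.

We can test this in polynomial time, and find a non-trivial closed partition if there is one, by computing for each node $(i,a,b)$ the finest closed partition with $a\sim_ib$.

A *block* is a class with at least two labels, taken together with its variable. Blocks $M\subseteq L_i$ and $M'\subseteq L_j$ are *joined* through a term $f$ if a minor of $f$ satisfies (1) for some $a,b\in M$ and $a',b'\in M'$.

**Lemma 13.** *If $M$ and $M'$ are joined through $f$, then every $\boldsymbol r\in\operatorname{dom}f$ satisfies $r_i\in M\Leftrightarrow r_j\in M'$.*

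*Proof.* Let $g,a,b,a',b'$ be as in (1). By symmetry it suffices to rule out neighbours $e\in M$ and $o\notin M'$. Since the partition is closed, (1) fails in both directions for a pair inside $M$ and a pair $\{o,p'\}$ with $p'\in M'$. Hence
$$g(p,o)+g(q,p')=g(p,p')+g(q,o)\qquad\forall p,q\in M,\ p'\in M'.\tag{4}$$
Taking $(p,q,p')=(e,a,a')$ and $(e,b,b')$ shows that $g(a,o)$ and $g(b,o)$ are finite. Taking $(a,b,a')$ and $(a,b,b')$ then shows that $g(b,a')$ and $g(a,b')$ are finite and that
$$g(a,a')-g(b,a')=g(a,o)-g(b,o)=g(a,b')-g(b,b').$$
This contradicts (1). □

Put $\mu(\mathcal I)=\sum_i(|L_i|-1)$.

**Lemma 14.** *Suppose that $\mathcal I$ is reduced but not simple. In polynomial time we can do one of the following.*

*(i) Find a label that no feasible assignment gives to a specified variable.*

*(ii) Construct an instance $\mathcal J$ with $1\le\mu(\mathcal J)<\mu(\mathcal I)$, whose primal graph is a subgraph of that of $\mathcal I$. After solving $\mathcal J$, we can delete at least $\mu(\mathcal J)$ labels from the lists of $\mathcal I$ without changing its optimum.*

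*Proof.* Take a non-trivial closed partition and a connected component $\mathcal B$ of the graph of joined blocks. Split all blocks outside $\mathcal B$ into singletons. The partition remains closed and non-trivial.

By Lemma 13, a feasible assignment takes a value in every block of $\mathcal B$ or in none. If two blocks of $\mathcal B$ belong to the same variable, the first alternative is impossible and we are in case (i). So assume that $\mathcal B$ consists of one block $M_i$ for each variable $i$ in a set $W$.

For each term $f$ whose scope meets $W$, choose $\boldsymbol r\in\operatorname{dom}f$ with $r_i\in M_i$ for all $i\in W$ in the scope. If some term has no such tuple, we are again in case (i). Let $f_W$ be obtained from $f$ by fixing the variables outside $W$ as in $\boldsymbol r$. The instance $\mathcal J$ has variables $W$, lists $M_i$ and terms $f_W$. As the partition is non-trivial, $1\le\mu(\mathcal J)<\mu(\mathcal I)$.

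Write tuples as pairs, with the part in $W$ first. Suppose that $(\boldsymbol y,\boldsymbol z)$ and $(\boldsymbol y',\boldsymbol z')$ lie in $\operatorname{dom}f$, with the entries of $\boldsymbol y,\boldsymbol y'$ in the blocks. Variables outside $W$ have no blocks, so closedness allows us to apply Lemma 11:
$$f(\boldsymbol y',\boldsymbol z)+f(\boldsymbol y,\boldsymbol z')\le f(\boldsymbol y,\boldsymbol z)+f(\boldsymbol y',\boldsymbol z').\tag{5}$$

Now let $(\boldsymbol y,\boldsymbol z)$ be a feasible assignment of $\mathcal I$ that uses the blocks. Applying (5) to it and $\boldsymbol r$, for each term, shows that $\boldsymbol y$ is feasible for $\mathcal J$. So if $\mathcal J$ is infeasible, all labels in the blocks can be deleted.

Otherwise let $\boldsymbol y^*$ be optimal for $\mathcal J$. Apply (5) with $\boldsymbol y'=\boldsymbol y^*$ and with $\boldsymbol z'$ taken from $\boldsymbol r$, and sum over the terms. This gives
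$$Cost_{\mathcal I}(\boldsymbol y^*,\boldsymbol z)+Cost_{\mathcal J}(\boldsymbol y)\le Cost_{\mathcal I}(\boldsymbol y,\boldsymbol z)+Cost_{\mathcal J}(\boldsymbol y^*).$$
Hence $(\boldsymbol y^*,\boldsymbol z)$ costs no more than $(\boldsymbol y,\boldsymbol z)$. We can therefore delete $M_i-\{y_i^*\}$ from $L_i$ for every $i\in W$. □

## 4.4 Simple instances

Let $\mathcal I$ be reduced and simple. Substitute the values of variables with singleton lists, so that every list has at least two labels. Call two variables *adjacent* if an edge of $G_{\mathcal I}$ joins nodes belonging to them. The variables are connected under this relation. Otherwise we could make each list in one component a single class and split all other lists into singletons, obtaining a non-trivial closed partition.

Call $\mathcal I$ *rigid* if the domain of every minor that satisfies (1), for some labels, is the graph of a bijection. In a rigid instance the label of one variable determines the labels of all others. Such an instance is solved by trying each label of one variable and propagating.

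For the rest of this subsection $\mathcal I$ is not rigid. A *probe* is a total admissible map whose image has exactly two labels.

**Lemma 15.** *Any two distinct labels in a list are separated by a probe.*

*Proof.* Let $m$ be the least size, other than $1$, of the image of a total admissible map. It exists because identity maps are admissible. Call a total admissible map with an image of size $m$ an *$m$-map*.

**Step 1: $m$-maps separate all pairs.** Put $a\sim_ib$ if no $m$-map on $L_i$ separates $a$ and $b$. Suppose that $(i,a,b)$ is adjacent to $(j,a',b')$ and that an $m$-map $\psi$ separates $a'$ and $b'$. With $\varphi$ from Lemma 12(b), the map $\psi\varphi$ separates $a$ and $b$, and it is an $m$-map by the minimality of $m$. Thus $\sim$ is a closed partition. Some list is not a single class, so by simplicity all classes are singletons.

It remains to show that $m=2$. Suppose that $m\ge3$.

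**Step 2: every list has exactly $m$ labels.** By Step 1, each list $L_i$ has an $m$-map $\varphi$; let $Z$ be its image. Suppose that $\varphi(p)=\varphi(q)$ with $p\ne q$, and take an $m$-map $\psi$ separating $p$ and $q$. Choose right inverses $\sigma_1,\sigma_2:Z\to L_i$ of $\varphi$ that differ only at $\varphi(p)$, where they take the values $p$ and $q$.

The maps $\sigma_k$ are inverses of injective restrictions of $\varphi$, so $\psi\sigma_k\varphi$ is total and admissible. By the minimality of $m$, each $\psi\sigma_k$ is either constant or a bijection from $Z$ onto the image of $\psi$. These two maps agree at $m-1\ge2$ points. They are therefore both constant or both bijections, and in either case they are equal. This contradicts $\psi(p)\ne\psi(q)$.

Hence $\varphi$ is injective and $|L_i|=m$. In particular, every total admissible map is constant or injective.

**Step 3: a contradiction.** As $\mathcal I$ is not rigid, some minor $g$ on $(i,j)$ satisfies (1) and has a domain that is not the graph of a bijection. The two lists have the same size and every label has a neighbour, so some $o\in L_j$ has two neighbours.

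Apply Lemma 12(a) with a generic $u$ that is very negative at $o$. The resulting map sends all neighbours of $o$ to $o$. It is not injective, so it is constant. Thus every label of $L_i$ is a neighbour of $o$.

We may assume that $o\in\{a',b'\}$. Indeed, if $o\notin\{a',b'\}$ and (1) fails both for $(a',o)$ and for $(o,b')$ in place of $(a',b')$, then
$$g(a,a')+g(b,o)\ge g(a,o)+g(b,a'),\qquad g(a,o)+g(b,b')\ge g(a,b')+g(b,o).$$
Adding these and cancelling the finite values $g(a,o)$ and $g(b,o)$ contradicts (1).

Lemma 12(b) now gives a total admissible map with image $\{a',b'\}$, contradicting $m\ge3$. □

**Lemma 16.** *Either $G_{\mathcal I}$ is connected, or it has two components, which are exchanged by reversal. In the second case $\mathcal I$ can be solved in polynomial time.*

*Proof.* A probe sends all pairs that it separates to the same unordered pair. Up to reversal, these pairs therefore lie in one component.

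Any two probes $\varphi,\psi$ on the same list separate a common pair. To see this, let $\varphi$ separate $a$ and $b$. If $\psi$ does not, choose $e$ with $\psi(e)\ne\psi(a)=\psi(b)$; then $\varphi$ separates $e$ from $a$ or from $b$. By Lemma 15, all nodes belonging to one variable thus lie in one component, up to reversal. The variables are connected, so the first statement follows.

Suppose that there are two components, $P$ and its reversal. Write $a<_ib$ if $(i,a,b)\in P$. Among any three labels of $L_i$, some probe separates one label $e$ from the other two, $p$ and $q$. Then $(i,e,p)$ and $(i,e,q)$ lie in the same component, so the three labels do not form a cycle. Thus $<_i$ is a total order.

For a term $f$ and $\boldsymbol s,\boldsymbol t\in\operatorname{dom}f$, let $A=\{i:s_i>_it_i\}$ and $B=\{j:s_j<_jt_j\}$. The nodes in the hypothesis of Lemma 11 lie in different components, so that lemma shows $f$ to be submodular. Theorem 5 applies. □

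**Lemma 17.** *Suppose that $\langle\Gamma\rangle$ contains disequality on a two-element set $S$ and a relation consisting of three of the four tuples in $S^2$. Then $S$ is universal.*

*Proof.* Write $S=\{0,1\}$. Using disequality to negate arguments, we obtain every clause with two literals. Consider the function $x-z-z'$ subject to
$$z\le x,\qquad z\le y,\qquad z'\le x,\qquad z'\le1-y.$$
For every $x,y$ its minimum is $0$, attained only at $z=xy$ and $z'=x(1-y)$. Applying $\operatorname{Opt}$ and projecting gives the relation $z=xy$. Conjunction and negation define all Boolean relations. □

**Lemma 18.**

*(a) If some two-element subset of a list is universal, then every list is universal.*

*(b) If $G_{\mathcal I}$ is connected, then every list is universal.*

*Proof.* Composing the maps of Lemma 12(b) along a path gives an admissible bijection between any two ordered pairs in the same component. By Lemma 16, any two two-element subsets of lists are therefore related by a bijection whose graph is in $\langle\Gamma\rangle$.

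**(a)** Let $S$ be the universal pair. Compose each probe on $L_i$ with such a bijection onto $S$. By Lemma 15, these maps together form an injection $L_i\to S^r$ whose graph is in $\langle\Gamma\rangle$. Every relation on $L_i$ is the preimage of a relation on $S$, so $L_i$ is universal.

**(b)** Fix a two-element subset $S$ of a list. A path from its node to the reversed node shows that disequality on $S$ is in $\langle\Gamma\rangle$. By (a) and Lemma 17, it suffices to find in $\langle\Gamma\rangle$ a relation with exactly three tuples, contained in a product of two two-element subsets of lists.

Suppose first that some list contains a set $Y$ of three labels. Take a probe $\varphi$ that is non-constant on $Y$. It identifies exactly two labels of $Y$; let $\psi$ be a probe separating them. Then $\{(\varphi(e),\psi(e)):e\in Y\}$ is as required.

Otherwise all lists have two labels. As $\mathcal I$ is not rigid, some minor $g$ satisfying (1) is finite on $(a,a')$, on $(b,b')$ and on a third tuple. Add unary functions so that $g$ vanishes on these three tuples. By (1) its fourth value is then positive or infinite, and $\operatorname{Opt}g$ is as required. □

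## 4.5 The algorithm

Given an instance, we first make it reduced, stopping if it is infeasible or if all lists are singletons. Two cases are possible.

**Case 1** The instance is not simple. Apply Lemma 14, solving $\mathcal J$ recursively in case (ii). Delete the labels that the lemma provides, and continue with the smaller instance.

**Case 2** The instance is simple. If it is rigid, solve it by propagation. If it is not rigid and its graph has two components, use Lemma 16. Otherwise all its lists are universal by Lemma 18(b), and we call the oracle.

Correctness follows from Lemma 14. To bound the number of steps, consider an instance of measure $\mu$ in Case 1. It leads either to one instance of smaller measure, or to two instances of measures $\mu_1$ and at most $\mu-\mu_1$, where $1\le\mu_1<\mu$. By induction, the total number of instances processed is $O(\mu+1)=O(|V||D|)$.

Every term that arises is a restriction of an original term. The instances therefore do not grow, and their primal graphs are subgraphs of the original one. Each step other than an oracle call takes polynomial time, and no step refers to $\Gamma$. This proves Theorem 8(b). □

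# 5 Discussion

## 5.1 Minimum-cost graph homomorphisms

Let $H$ be a connected undirected graph, possibly with loops, and let $\Gamma_H$ consist of its edge relation and all finite-valued unary functions. Then $\mathsf{VCSP}(\Gamma_H)$ is the minimum-cost homomorphism problem for $H$. It is NP-hard unless $H$ is a reflexive proper interval graph or a proper interval bigraph [10].

Let $n(H)$ be the number of distinct neighbourhoods in $H$. If $H$ is bipartite, count these on each side separately and take the larger number. The same quantity governs the counting of list homomorphisms [7].

**Corollary 19.** *If $c(\Gamma_H)\ge2$, then $c(\Gamma_H)=n(H)$.*

*Proof.* Let $\{a,b\}$ be universal. By Lemma 4, after identifying variables, $\{(a,a),(a,b),(b,a)\}$ is the set of minimisers of a function $g(x,y)$ expressible over $\Gamma_H$.

If $a$ and $b$ had the same neighbourhood, then $g(a,\cdot)$ and $g(b,\cdot)$ would differ by a constant, which is impossible. If they lay on opposite sides of a bipartite $H$, then either $(a,a)$ and $(a,b)$ would not both be feasible, or $x$ and $y$ would lie in different components of the instance and the minimisers would form a product. Hence $c(\Gamma_H)\le n(H)$.

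For the converse, take the instance with two variables and one edge term. As lists, take one representative of each neighbourhood: from the two respective sides if $H$ is bipartite, and from all of $H$ otherwise. Choose the representatives so that one list contains $a$ and $b$.

The domain of the term is a connected bipartite graph, so the instance is reduced and not rigid. Labels in a list have distinct neighbourhoods, so every node of its graph lies on an edge. Every block of a closed partition is thus joined to another, and by Lemma 13 and connectivity both are whole lists. The instance is therefore simple, and Lemma 18(a) shows that both lists are universal. □

## 5.2 Languages with only hard lists

Our proof uses arbitrary unary costs in Lemmas 11, 12 and 17. Suppose instead that only the $\{0,\infty\}$-valued unary functions are guaranteed. The optimal base is then known when all other functions are finite-valued [9], and when there is just one other function, a symmetric binary relation [16]. It remains open for general-valued languages, and we do not know whether it is always the size of a largest universal set. An algorithm attaining that base would have to solve all tractable list CSPs, including systems of linear equations, so further kinds of pieces would be needed.
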